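# A Direct Proof of the Elliptic Hypergeometric Sum/Integral Transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the $A_n\leftrightarrow A_m$ and $BC_n\leftrightarrow BC_m$ sum/integral transformations of Kels and Yamazaki, which include the integral transformations of Rains. Each side is expanded in a series by means of a classical formula for averages of characteristic polynomials. A reflection of the integration variables then identifies the two series term by term. The same calculation covers both root systems, and needs no elliptic determinant, no induction on the rank, and no dense set of special cases.

## 1 Introduction

The theory of elliptic hypergeometric integrals began with Spiridonov's elliptic beta integral [20]. Among its basic results are two transformations of Rains [18], of types $A_n$ and $BC_n$, which relate an $n$-dimensional integral to an $m$-dimensional one. In statistical mechanics the first of them gives a star-star relation [3]. In gauge theory, as Dolan and Osborn found [10], they state that Seiberg dual theories have equal indices on $S^1\times S^3$.

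When $S^3$ is replaced by the lens space $S^3/\mathbb Z_r$ [4], each integration variable is accompanied by a sum over $\mathbb Z_r$. Evaluations of such sum/integrals were obtained by Kels [12] and Spiridonov [21]. Kels and Yamazaki [13] extended both of Rains' transformations to all $r$, and their formulas are the subject of this paper.

The proof in [13] follows that of [18]. Elliptic determinant identities establish a special case with $m=n$, in which the gamma functions collapse to theta functions. Limits that pinch the contour lower $m$ or $n$. Iterating these limits from arbitrarily large rank produces a dense set of parameters. The argument is then repeated for $BC_n$, with the $A_1$ formula as an input. For $BC_n$ and $r=1$ there is also a proof by Rains and Spiridonov [19], based on systems of difference equations and their Galois theory.

Here we prove both transformations at fixed $m,n$, with generic parameters and straight contours. There are three steps.

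1. A classical formula for characteristic polynomials expands a unitary or symplectic matrix integral as a series of contour integrals (Lemma 3.3).
2. Completing a square replaces the Haar measure by the elliptic measure (Lemma 3.4).
3. The substitution $x\mapsto\frac12(\sigma+\tau)-x$ takes each term of one series to a term of the other (Lemma 3.5).

The reason for the last step is visible at $r=1$. In the $BC_n$ series, a multiplicative parameter $t$ is coupled to an integration variable $u$ only through $\theta(t/u;\mathsf{pq})/\theta(tu;\mathsf{pq})$. This ratio changes by a monomial under $(t,u)\mapsto(\sqrt{\mathsf{pq}}/t,\sqrt{\mathsf{pq}}/u)$.

The first two steps adapt known ideas. Lemma 3.3 is a form of the Geronimo–Case–Borodin–Okounkov identity [6, 11], and of its variants for non-zero winding number [7] and for symplectic groups [2, 5]. Basor and Conrey [1] related these identities to the formulas for characteristic polynomials, and we use that relation in the reverse direction. Gaussian averaging of the Borodin–Okounkov series is Murthy's method [16], developed further in [15, 17]. The algebra in the third step extends the large-rank test of Seiberg duality in [10]. What is new, as far as we know, is that all terms of the two series match, so that the large-rank test becomes a proof at finite rank.

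Section 2 fixes the notation. Section 3 contains the three lemmas and the $A_n$ transformation, and Section 4 applies the same lemmas to $BC_n$. Section 5 comments on the gauge theory interpretation.

## 2 Definitions

Fix an integer $r\ge1$ and $\sigma,\tau$ in the upper half plane, and put

$$
e(z)=\exp(2\pi iz),\quad \mathsf p=e(\sigma),\quad \mathsf q=e(\tau),\quad \eta=\frac{\sigma+\tau}2,\quad \lambda=\prod_{j\ge1}(1-\mathsf p^{rj})(1-\mathsf q^{rj}).
$$

The lens elliptic gamma function, normalised as in [13], is $\Gamma(z,y)=e(\phi(z,y))\,\gamma(z,y)$, where for $0\le y<r$

$$
\begin{gathered}
\gamma(z,y)=\prod_{i,j\ge0}\frac{1-e(-z)(\mathsf{pq})^{i+1}\mathsf p^{rj+r-y}}{1-e(z)(\mathsf{pq})^{i}\mathsf p^{rj+y}}\;\frac{1-e(-z)(\mathsf{pq})^{i+1}\mathsf q^{rj+y}}{1-e(z)(\mathsf{pq})^{i}\mathsf q^{rj+r-y}},\\
\phi(z,y)=g(y)\Big(\eta-z+\frac{(r-2y)(\sigma-\tau-1)}6\Big),\qquad g(y)=\frac{y(r-y)}{2r}.
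\end{gathered}\tag{2.1}
$$

These functions are extended $r$-periodically in $y$. For every integer $y$ we have

$$
g(-y)=g(y),\qquad g(y+1)-2g(y)+g(y-1)=\delta_{y\equiv0}-\tfrac1r,\qquad g(y)\equiv\tfrac{y(r-y)}{2r}\pmod 1. \tag{2.2}
$$

Products will be written in plethystic notation. Let $\mathcal C$ be an abelian group containing $\mathbb Z_r$, whose elements we call *colours*. A *monomial* is a symbol $[z,c]$ with $z\in\mathbb C$ and $c\in\mathcal C$. Monomials multiply by $[z,c][z',c']=[z+z',c+c']$, and $1=[0,0]$. A *character* is an integer combination $E=\sum n_ww$ of monomials. We write

$$
\bar E=\sum n_ww^{-1},\qquad E^{(2)}=\sum n_ww^2,\qquad |E|=\sum n_w,\qquad \det E=\prod w^{n_w},
$$

and $E_c$ for the sum of the coefficients of the monomials of colour $c$. The exterior and symmetric squares $\Lambda^2E=\frac12(E^2-E^{(2)})$ and $\mathrm S^2E=\frac12(E^2+E^{(2)})$ satisfy

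$$
\Lambda^2(E+E')=\Lambda^2E+EE'+\Lambda^2E',\qquad \Lambda^2(-E)=\mathrm S^2E .
$$

The following characters are used throughout:

$$
P=[\sigma,-1],\quad Q=[\tau,1],\quad \rho=[\eta,0],\quad D=(1-P)(1-Q),\quad \kappa=\frac{1-\rho^2}{D}.
$$

Thus $PQ=\rho^2$ and $D=\rho^2\bar D$. Denominators are expanded in non-negative powers of $P$ and $Q$.

Define

$$
\Omega[z,0]=\frac1{1-e(z)},\qquad \mu[z,0]=-e(z),\qquad \ell[z,y]=-e\Big(\frac{y-z}r\Big)\quad(y\in\mathbb Z_r).
$$

On non-zero colours we set $\Omega=\mu=1$. On colours outside $\mathbb Z_r$ we set $\Gamma=\gamma=\ell=1$ and $\phi=g=0$. We extend $\phi$ additively to characters, and $\Omega,\mu,\ell,\gamma,\Gamma$ multiplicatively, so that for example $\Gamma[E]=\prod\Gamma[w]^{n_w}$. On the trivial monomial we omit the singular factor, and put $\Omega[1]=1$ and $\Gamma[1]=\gamma[1]=1/\lambda$.

The properties of the gamma function that we need are

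$$
\gamma[E]=\Omega\Big[\frac{E-\rho^2\bar E}{D}\Big],\qquad \phi[\rho^2\bar E]=-\phi[E], \tag{2.3}
$$

and, when the monomials of $E$ are generic,

$$
\gamma[DE]=\mu[\bar E]=\mu[-E],\qquad \Gamma[DE]=\ell[E],\qquad \ell[DE]=1. \tag{2.4}
$$

Formulas (2.3) are read off from (2.1), since $[z,y]P^iQ^j$ has colour zero exactly when $i-j\equiv y$. They give $\gamma[DE]=\Omega[E-\bar E]$, which is the first formula in (2.4). The second follows because, by (2.1), $\phi[D[z,y]]$ equals $z-z/r$ for $y=0$, and $(y-z)/r-\frac12$ for $0<y<r$. The third holds because $|Dw|=0$ and $\det(Dw)=1$ for each monomial $w$.

Finally, call $K$ *null* if $K_c=0$ for all $c$. A null character is a combination of differences $[z,c]-[0,c]$. Since $\phi$ is affine in $z$,

$$
\phi[KK']=0\qquad\text{if $K$ and $K'$ are null.} \tag{2.5}
$$

## 3 The $A_n\leftrightarrow A_m$ transformation

### 3.1 Main theorem

Let $m,n\ge0$, and let $t_j,s_j\in\mathbb C$ and $a_j,b_j\in\mathbb Z$, for $0\le j\le m+n+1$, satisfy

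$$
\sum_j(t_j+s_j)\equiv(m+1)(\sigma+\tau)\pmod{2r},\qquad \sum_j(a_j+b_j)\equiv0\pmod r. \tag{3.1}
$$

For $Z\in\mathbb C$ and $Y\in\mathbb Z_r$ define

$$
I^m_{A_n}(Z,Y\,|\,\boldsymbol t,\boldsymbol a;\boldsymbol s,\boldsymbol b)=\frac{\lambda^n}{(n+1)!}\sum_{\substack{y_0,\dots,y_n\in\mathbb Z_r\\ \sum y_i=Y}}\ \int_{\sum z_i=Z}\frac{\prod_{i=0}^n\prod_j\Gamma(t_j+z_i,a_j+y_i)\Gamma(s_j-z_i,b_j-y_i)}{\prod_{i\ne j}\Gamma(z_i-z_j,y_i-y_j)}\prod_{i=0}^{n-1}dz_i .
$$

When $\operatorname{Im}s_j>\operatorname{Im}Z/(n+1)>-\operatorname{Im}t_j$, each contour is a horizontal unit segment at height $\operatorname{Im}Z/(n+1)$. Elsewhere the sum/integral is defined by meromorphic continuation. Put $T=\sum t_j$ and $A=\sum a_j$.

**Theorem 3.1** (Kels–Yamazaki [13, Theorem 3.1]). *If (3.1) holds, then*

$$
I^m_{A_n}(Z,Y\,|\,\boldsymbol t,\boldsymbol a;\boldsymbol s,\boldsymbol b)=I^n_{A_m}(Z+T,Y+A\,|-\boldsymbol t,-\boldsymbol a;\sigma+\tau-\boldsymbol s,-\boldsymbol b)\prod_{i,j=0}^{m+n+1}\Gamma(t_i+s_j,a_i+b_j). \tag{3.2}
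$$

### 3.2 Corollaries

For $r=1$ this is Rains' transformation [18, Theorem 4.1]. For $m=0$ there is no integral on the right, and we obtain an evaluation.

**Corollary 3.2** ([13]). *If (3.1) holds with $m=0$, then*

$$
I^0_{A_n}(0,0\,|\,\boldsymbol t,\boldsymbol a;\boldsymbol s,\boldsymbol b)=\prod_{j=0}^{n+1}\frac{\Gamma(T-t_j,A-a_j)}{\Gamma(T+s_j,A+b_j)}\prod_{i,j=0}^{n+1}\Gamma(t_i+s_j,a_i+b_j).
$$

The case $n=1$ is the elliptic beta sum/integral of [12].

### 3.3 Proof of Theorem 3.1

Take $\mathcal C=\mathbb Z_r\times\mathbb Z$ and $\mathcal C_1=\mathbb Z_r\times\{\pm1\}$, with $\mathbb Z_r$ identified with $\mathbb Z_r\times\{0\}$. Everything up to the end of the proof of Lemma 3.5 applies equally to $\mathcal C=\mathcal C_1=\mathbb Z_r$, which is the choice made in Section 4.

We first pass to matrix integrals. Let $\chi$ be a sum of monomials $[t,c]$ with $c\in\mathcal C_1$ and $0<\operatorname{Im}t<\operatorname{Im}\eta$. Let $W=\sum_i([z_i,c_i]+[-z_i,-c_i])$, with $z_i$ real and $c_i\in\mathcal C_1$, and let $N$ be the value of $W$ at $\boldsymbol z=0$. All our integrands have the form

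$$
\Gamma[W\chi-\mathrm S^2W]=e\big(\phi[N\chi-\mathrm S^2N]\big)\,\prod_ie\big(\nu_{c_i}(\chi)z_i\big)\;\Omega[-\mathrm S^2W]\;\Omega[JW+(1-\kappa)\mathrm S^2W], \tag{3.3}
$$

where

$$
J=\frac{\chi-\rho^2\bar\chi}{D},\qquad \nu_c(\chi)=\sum_{c'}\chi_{c'}\big(g(c'-c)-g(c'+c)\big). \tag{3.4}
$$

This follows from (2.3) and $W=\bar W$. Note that $\phi[\mathrm S^2W]$ does not depend on $\boldsymbol z$, because $g$ is even.

A *rank vector* is a character $N=\sum_{c\in\mathcal C_1}N_c[0,c]$ such that $N_c=N_{-c}$, and $N_c$ is even whenever $c=-c$. Negative entries are allowed. If all $N_c\ge0$, let $G_N$ be the product of one compact group for each set $\{c,-c\}$, namely $\mathrm U(N_c)$ if $c\ne-c$ and $\mathrm{Sp}(N_c)$ if $c=-c$. The monomials of $W$ of colour $c$ record the eigenvalues of a matrix $U_c$ in this factor. Then $\Omega[-\mathrm S^2W]$, divided by the order of the Weyl group, is the density of the Haar probability measure $dU$. For integers $\nu_c=-\nu_{-c}$ put

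$$
\langle f\rangle_{N,\nu}=\int_{G_N}f(W)\prod_{\{c,-c\}}(\det U_c)^{\nu_c}\,dU,
$$

and put $\langle f\rangle_{N,\nu}=0$ if some $N_c<0$. For a set $\mathcal N$ of rank vectors with a common value of $|N|$, define the finite sum

$$
\mathcal I(\chi,\nu,\mathcal N)=\sum_{N\in\mathcal N}e\big(\phi[N\chi-\mathrm S^2N]\big)\,\big\langle\Omega[JW+(1-\kappa)\mathrm S^2W]\big\rangle_{N,\nu}. \tag{3.5}
$$

To expand (3.5), call a family $k=(k_c)_{c\in\mathcal C_1}$ of non-negative integers *admissible* if $k_c-k_{-c}=\nu_c$ for all $c$. Sums over $k$ run over admissible families. For each of them put

$$
x=\sum_{c}\sum_{i=1}^{k_c}[x_{c,i},c],\qquad X=x-\bar x,\qquad \int_k=\frac1{\prod_ck_c!}\int\prod_{c,i}dx_{c,i},
$$

where all $x_{c,i}$ run over a horizontal unit segment at the same height $\beta>0$.

In the first lemma $J$ is arbitrary. The power sums of a character are $J_{l,c}=\sum_z n_{[z,c]}e(lz)$. We regard them, for $l\ge1$ and $c\in\mathcal C_1$, as independent variables of degree $l$, and use $\Omega[E]=\exp\sum_lE_{l,0}/l$ for the factors that contain $J$.

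**Lemma 3.3.** *For every rank vector $N$, as formal power series in $J$,*

$$
\langle\Omega[JW]\rangle_{N,\nu}=\sum_k\int_k\mu[xN]\,\Omega[\Lambda^2(J+X)]. \tag{3.6}
$$

*Proof.* Both sides factorise over the sets $\{c,-c\}$, so we may assume there is only one. We have

$$
\Omega[\Lambda^2(J+X)]=\Omega[\Lambda^2J+JX]\,\Omega[\Lambda^2X],\qquad \Omega[\Lambda^2X]=\mu[\mathrm S^2x]\,\Omega[x^2]\,\Omega[-x\bar x].
$$

In the variables $u=e(x_{c,i})$, every term in the expansion of $\mu[xN]\Omega[\Lambda^2X]$ has total degree at least $\sum_ck_c(N_c+\frac12k_{-c})$. The integral extracts the constant term, so its order in $J$ is at least this number. Hence the sum converges formally.

Suppose $N_c\ge0$. We use the classical formulas [8, 9]

$$
\int_{\mathrm U(d)}\det(-U)^{-K}\prod_j\det(1-w_jU)\,dU=\sum_{|\mathcal S|=K}\ \prod_{i\in\mathcal S}w_i^{d}\prod_{i\in\mathcal S,\ j\notin\mathcal S}\frac1{1-w_j/w_i},
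$$

$$
\int_{\mathrm{Sp}(d)}\prod_j\det(1-w_jU)\,dU=\sum_{\mathcal S}\ \prod_{i\in\mathcal S}w_i^{d}\prod_{i\le j}\frac1{1-w_i^{\varepsilon_i}w_j^{\varepsilon_j}}\qquad(d\text{ even}).
$$

Here $\mathcal S$ is a subset of the index set of the $w_j$, and $\varepsilon_i$ is $-1$ on $\mathcal S$ and $1$ elsewhere. Up to a monomial, the right sides are Weyl's formula for characters of rectangular shape, and they equal $1$ when $d=0$.

Let $\alpha$ be a sum of $L>|\nu_c|$ generic monomials of each colour, all at height greater than $\beta$. Both formulas may be written as

$$
\langle\Omega[-\alpha W]\rangle_{N,\nu}=\sum_{\alpha'}\mu[\alpha'N]\,\Omega[\mathrm S^2(\alpha-\alpha'+\bar\alpha')], \tag{3.7}
$$

where $\alpha'$ runs over the subsums of $\alpha$ with $\alpha'_c-\alpha'_{-c}=\nu_c$. In the unitary case, the $w_j$ are the values $e(z)$ of the monomials of colour $-c$ and the values $e(-z)$ of those of colour $c$, and $K=L-\nu_c$. The set $\mathcal S$ consists of the former that lie in $\alpha'$ and the latter that do not.

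Now put $J=-\alpha$ on the right of (3.6). In a variable $u$ of colour $c$, the integrand vanishes at $u=0$ to order at least $L-\nu_c+1$. Its only poles inside the contour are the simple poles of $\Omega[\alpha\bar x]$. The factor $\Omega[-x\bar x]$ forces different variables to choose different poles. So the residues are taken at $x=\alpha'$, and their sum is (3.7). The first $L$ power sums of each colour are algebraically independent and $L$ is arbitrary, so (3.6) follows.

Suppose $N_c<0$. Apply the case $N=0$ with $J$ replaced by $J-[z,0]N$, and write $v=e(z)$. This gives

$$
\Omega\big[-\Lambda^2(J-[z,0]N)\big]=\sum_k\int_k\prod_u\Big(\frac{1-v/u}{1-vu}\Big)^{-N_c}\,\Omega[JX+\Lambda^2X].
$$

The degree bound above still applies, so each coefficient in $J$ is a finite sum, holomorphic for $|v|<\exp(2\pi\beta)$. At $v=1$ the product over $u$ is $\mu[xN]$. The left side contains a positive power of $1-v^2$ and vanishes there. Thus the right side of (3.6) is zero, as required. ∎

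Next we introduce an expansion parameter. Fix integers $0<d_1<d_0$, and make the shifts

$$
\sigma\to\sigma+d_0\omega,\qquad \tau\to\tau+d_0\omega,\qquad \chi\to[d_1\omega,0]\,\chi,\qquad \epsilon=e(\omega/2r). \tag{3.8}
$$

Then (3.5) is holomorphic for $0<|\epsilon|\le1$ and meromorphic at $\epsilon=0$. It is therefore determined by its Laurent series.

**Lemma 3.4.** *Put*

$$
\chi'=\chi-D\bar x,\qquad B=\frac{\chi'-\rho^2\bar\chi'}{1-\rho^2},\qquad \Phi_N(x;\chi)=e\big(\phi[N\chi-\mathrm S^2N]\big)\,\mu[xN]\,\Omega[\kappa\Lambda^2B].
$$

*There is a power series $C(\mathsf p,\mathsf q)$, independent of $\chi,\nu,\mathcal N$, such that*

$$
\mathcal I(\chi,\nu,\mathcal N)=C\sum_{N\in\mathcal N}\sum_k\int_k\Phi_N(x;\chi) \tag{3.9}
$$

*as formal Laurent series in $\epsilon$. Only finitely many pairs $(N,k)$ contribute up to any given order.*

*Proof.* Keep $J$ arbitrary at first. Identify characters having colours in $\mathcal C_1$ with their vectors of power sums, and use the symmetric form

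$$
(J,W)=\log\Omega[JW]=\sum_{l,c}J_{l,c}W_{l,-c}/l .
$$

Multiplication by $\kappa$ is a symmetric invertible operator. The logarithms of $\Omega[\kappa\mathrm S^2W]$ and $\Omega[\kappa\Lambda^2W]$ are $\frac12(W,\kappa W)\pm(h_\kappa,W)$, for a vector $h_\kappa$ independent of $W$. Let $\partial$ be the gradient in $J$, with components $\partial_{l,c}=l\,\partial/\partial J_{l,-c}$. Up to a constant factor, the Gaussian

$$
\mathcal G_\kappa=\Omega[\kappa\Lambda^2(J/\kappa)]
$$

is the only series annihilated by $\kappa\partial-J+h_\kappa$. Define $h_1$ and $\mathcal G_1$ in the same way, with $1$ in place of $\kappa$.

Consider the operator

$$
\mathcal O=\exp\Big(\tfrac12\big(\partial,(1-\kappa)\partial\big)+(h_1-h_\kappa,\partial)\Big).
$$

Each of its coefficients in $\mathsf p,\mathsf q$ is a polynomial in $\partial$, so it may be applied to (3.6) term by term. On the left it inserts $\Omega[(1-\kappa)\mathrm S^2W]$. For the right side, the relation

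$$
\mathcal O\,(\partial-J+h_1)=(\kappa\partial-J+h_\kappa)\,\mathcal O
$$

gives $\mathcal O\mathcal G_1=C\,\mathcal G_\kappa$ for some $C(\mathsf p,\mathsf q)$. The coefficients of $\mathcal G_\kappa/\mathcal G_1$ in $\mathsf p,\mathsf q$ are polynomials in $J$, and multiplying $\mathcal G_1$ by $\Omega[JX]$ shifts its logarithmic gradient by $X$. Hence $\mathcal O$ multiplies $\mathcal G_1\Omega[JX]$ by $C\,(\mathcal G_\kappa/\mathcal G_1)(J+X)$, that is,

$$
\mathcal O\,\Omega[\Lambda^2(J+X)]=C\,\Omega\big[\kappa\Lambda^2\big((J+X)/\kappa\big)\big].
$$

Now substitute the value (3.4) of $J$. This preserves formal convergence, because $J_{l,c}=O(\epsilon^l)$ and $\mathsf p,\mathsf q=O(\epsilon)$. Since $(J+X)/\kappa=B$, we obtain (3.9) for each $N$ separately.

It remains to control the sum over $N$. The integral of $\mu[xN]\Omega[\kappa\Lambda^2B]$ is holomorphic at $\epsilon=0$. The order of $e(\phi[N\chi-\mathrm S^2N])$ is a quadratic polynomial in $N$, whose leading part is a positive multiple of $-\sum_{y,y'\in\mathbb Z_r}g(y-y')N_yN_{y'}$. Here $N_y$ means $N_{(y,1)}$ when $\mathcal C=\mathbb Z_r\times\mathbb Z$. By (2.2), all non-constant Fourier modes of $g$ have negative coefficients, so this form is positive definite on $\sum N_y=0$. The order therefore tends to infinity on $\mathcal N$. ∎

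The last lemma contains the duality.

**Lemma 3.5.** *The integral $\int_k\Phi_N(x;\chi)$ is independent of $\beta$ for $0<\beta<\operatorname{Im}\eta$. For any rank vectors $N$ and $\tilde N$, and with $R=\chi'-N-\rho\tilde N$,*

$$
\frac{\Phi_N(x;\chi)}{\Phi_{\tilde N}(\rho\bar x;\rho\bar\chi)}=\Gamma[\Lambda^2\chi]\;e\big(-\phi[\Lambda^2R]\big)\;\ell\big[(1+\rho^2)\bar x^{(2)}-\bar xR\big]. \tag{3.10}
$$

*Proof.* Write $B=B_0+X/\kappa$, where $B_0=(\chi-\rho^2\bar\chi)/(1-\rho^2)$. Using $\kappa/\kappa^{(2)}=(1+P)(1+Q)/(1+\rho^2)$, we find

$$
\kappa\Lambda^2B=\kappa\Lambda^2B_0+B_0X+\frac{D(\Lambda^2x+\Lambda^2\bar x-x\bar x)+\rho^2x^{(2)}+\bar x^{(2)}}{1-\rho^2}-(P+Q)\frac{x^{(2)}+\rho^2\bar x^{(2)}}{1-\rho^4}.
$$

Poles of $\Omega$ come only from monomials with positive coefficients. On the contour, those that involve $x$ have imaginary parts

$$
\operatorname{Im}t+\beta,\qquad \operatorname{Im}(2\eta-t)-\beta,\qquad \pm2\beta,\qquad \operatorname{Im}\sigma,\qquad \operatorname{Im}\tau,
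$$

plus non-negative multiples of $2\operatorname{Im}\eta$, where $[t,c]$ occurs in $\chi$. None of these vanishes for $0<\beta<\operatorname{Im}\eta$. The integrand is periodic, so all contours can be moved simultaneously within this range.

To prove (3.10) we compare the three factors of $\Phi$. The replacement $(x,\chi)\to(\rho\bar x,\rho\bar\chi)$ sends $\chi'$ to $\rho\bar\chi'$, and so sends $B$ to $\tilde B=\rho(\bar\chi'-\chi')/(1-\rho^2)$. Therefore

$$
B+\rho\tilde B=\chi',\qquad \rho B+\tilde B=\rho\bar\chi' .
$$

Apply $\Lambda^2$ to both equations and subtract. The cross terms cancel, leaving

$$
(1-\rho^2)(\Lambda^2B-\Lambda^2\tilde B)=\Lambda^2\chi'-\rho^2\Lambda^2\bar\chi' .
$$

By (2.3), the factors $\Omega$ have ratio $\gamma[\Lambda^2\chi']$.

Put $M=N+\rho\tilde N$ and $E=\Lambda^2\chi'+D\bar xM$. By (2.4), the factors $\mu$ have ratio $\mu[-\bar xM]=\gamma[D\bar xM]$. By (2.3) we have $\phi[\rho N\tilde N]=0$, and

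$$
\phi[N\chi-\mathrm S^2N]-\phi[\rho\tilde N\bar\chi-\mathrm S^2\tilde N]=\phi[M\chi-\mathrm S^2M]=\phi[E-\Lambda^2R].
$$

So the left side of (3.10) is $\Gamma[E]\,e(-\phi[\Lambda^2R])$. Finally,

$$
E=\Lambda^2\chi-D\bar xR-\Lambda^2(D\bar x)=\Lambda^2\chi+D\big((1+\rho^2)\bar x^{(2)}-\bar xR-D\,\mathrm S^2\bar x\big),
$$

and (2.4) gives (3.10). ∎

Note that $x\mapsto\rho\bar x$ is the change of variables $x_{c,i}\mapsto\eta-x_{c,i}$. It replaces $k_c$ by $k_{-c}$, and $\beta$ by $\operatorname{Im}\eta-\beta$, which is again an allowed height.

*Proof of Theorem 3.1.* Since $\Gamma$ is $2r$-periodic in $z$, we may assume that the first condition in (3.1) is an equality. Put $\zeta=T-(m+1)\eta$. By analyticity, we may also assume that $Z$ and $\zeta$ are real, and that all $t_j,s_j$ have imaginary part strictly between $0$ and $\operatorname{Im}\eta$. These conditions hold, for instance, at $t_j=s_j=(m+1)\eta/(m+n+2)$. Let

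$$
\chi=\sum_j\big([t_j,(a_j,-1)]+[s_j,(b_j,1)]\big),
$$

so that the product in (3.2) is $\Gamma[\Lambda^2\chi]$.

Let $F(Z)$ be $\lambda$ times the left side of (3.2). Its integrand is (3.3) divided by $(n+1)!$, with $c_i=(y_i,1)$. On the right side, replace each $z_i$ by $z_i+\eta$. Then $\lambda I^n_{A_m}$ becomes $\tilde F(Z+\zeta)$, where $\tilde F$ is built like $F$, but from $\rho\bar\chi$, $m$, $Y+A$ and $c_i=(y_i,-1)$. We must show that

$$
F(Z)=\Gamma[\Lambda^2\chi]\,\tilde F(Z+\zeta).
$$

We compare Fourier coefficients. Put $\nu_{(y,\pm1)}=\nu_{(y,\pm1)}(\chi)\pm\xi$. By (2.2) and (3.1),

$$
\nu_{(y,1)}-\nu_{(0,1)}\equiv\frac yr\sum_j(a_j+b_j)\equiv0\pmod1 .
$$

So the real $\xi$ for which all $\nu_c$ are integers form a coset of $\mathbb Z$. For such $\xi$, both $e(\xi Z)F(Z)$ and $e(\xi Z)\tilde F(Z)$ have period $1$. Integrate them over a period, and collect the terms with the same $N$. By (3.3) and Weyl's integration formula, the results are $\mathcal I(\chi,\nu,\mathcal N)$ and $\mathcal I(\rho\bar\chi,-\nu,\tilde{\mathcal N})$, where the sets of rank vectors are given by

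$$
\mathcal N:\ \ \sum_yN_{(y,1)}=n+1,\ \ \sum_yyN_{(y,1)}\equiv Y;\qquad\quad \tilde{\mathcal N}:\ \ \sum_y\tilde N_{(y,-1)}=m+1,\ \ \sum_yy\tilde N_{(y,-1)}\equiv Y+A .
$$

It remains to prove that

$$
\mathcal I(\chi,\nu,\mathcal N)=e(-\xi\zeta)\,\Gamma[\Lambda^2\chi]\;\mathcal I(\rho\bar\chi,-\nu,\tilde{\mathcal N}). \tag{3.11}
$$

Use (3.8) with $d_0=m+n+2$ and $d_1=m+1$. This preserves (3.1) and $\zeta$, and acts on $\rho\bar\chi$ with $d_1=n+1$. Thus Lemma 3.4 applies to both sides.

Fix an admissible $k$. We have $\chi'_c=\chi_c+k_{-c+1}-2k_{-c}+k_{-c-1}$, where $1\in\mathbb Z_r$. By (2.2) and (3.4),

$$
\chi'_c-\chi'_{-c}=\chi_c-\chi_{-c}-(\nu_{c+1}-2\nu_c+\nu_{c-1})=0. \tag{3.12}
$$

Hence $\tilde N_c=\chi'_c-N_c$ defines a rank vector. Since $|Dw|=0$ and $\det(Dw)=1$ for each monomial $w$, the map $N\mapsto\tilde N$ is a bijection from $\mathcal N$ to $\tilde{\mathcal N}$.

With this choice $R$ is null. Write $R=R_++R_-$ according to the second component of the colour. Then $\phi[\Lambda^2R]=\phi[R_+R_-]=0$ by (2.5). Moreover $\det R_\pm=[\mp\zeta,0]$, and $\bar x^{(2)}$ has no colours in $\mathbb Z_r$. So the last factor in (3.10) is

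$$
e\Big(-\frac\zeta r\sum_y\big(k_{(y,1)}-k_{(y,-1)}\big)\Big)=e\Big(-\frac\zeta r\sum_y\nu_{(y,1)}\Big)=e(-\xi\zeta).
$$

By Lemma 3.5, the expansions of the two sides of (3.11) agree term by term. ∎

## 4 The $BC_n\leftrightarrow BC_m$ transformation

### 4.1 Main theorem

Let $m,n\ge0$, and let $t_j\in\mathbb C$ and $a_j\in\mathbb Z$, for $0\le j\le2m+2n+3$, satisfy

$$
\sum_jt_j\equiv(m+1)(\sigma+\tau)\pmod{2r},\qquad \sum_ja_j\equiv0\pmod r. \tag{4.1}
$$

Define

$$
I^m_{BC_n}(\boldsymbol t,\boldsymbol a)=\frac{\lambda^n}{2^nn!}\sum_{\boldsymbol y\in\mathbb Z_r^n}\int\frac{\prod_{i=1}^n\prod_j\Gamma(t_j\pm z_i,a_j\pm y_i)}{\prod_i\Gamma(\pm2z_i,\pm2y_i)\prod_{i<j}\Gamma(\pm z_i\pm z_j,\pm y_i\pm y_j)}\prod_{i=1}^ndz_i .
$$

A product over the signs is understood, with $z_i$ and $y_i$ carrying the same sign. When all $\operatorname{Im}t_j>0$, the contours are $[0,1]$. Otherwise they are deformed so as to keep the upper and lower sequences of poles apart, which gives the analytic continuation in $\boldsymbol t$.

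**Theorem 4.1** (Kels–Yamazaki [13, Theorem 4.1]). *If (4.1) holds, then*

$$
I^m_{BC_n}(\boldsymbol t,\boldsymbol a)=I^n_{BC_m}(\eta-\boldsymbol t,-\boldsymbol a)\prod_{i<j}\Gamma(t_i+t_j,a_i+a_j). \tag{4.2}
$$

### 4.2 Corollaries

The case $r=1$ is [18, Theorem 3.1]. Since $I^n_{BC_0}=1$, we also recover Spiridonov's evaluation, in the normalisation of [13].

**Corollary 4.2** ([21]). *If (4.1) holds with $m=0$, then $I^0_{BC_n}(\boldsymbol t,\boldsymbol a)=\prod_{i<j}\Gamma(t_i+t_j,a_i+a_j)$.*

### 4.3 Proof of Theorem 4.1

As before, we may assume that $\sum t_j=2(m+1)\eta$, that $0<\operatorname{Im}t_j<\operatorname{Im}\eta$, and that $0\le a_j<r$. Take

$$
\mathcal C=\mathcal C_1=\mathbb Z_r,\qquad \chi=\sum_j[t_j,a_j],\qquad \nu_y=\nu_y(\chi).
$$

The $\nu_y$ are integers, since $\nu_y\equiv2y\sum a_j/r \pmod 1$ by (2.2). By (3.3) and Weyl's integration formula, (4.2) reads

$$
\mathcal I(\chi,\nu,\mathcal N)=\Gamma[\Lambda^2\chi]\;\mathcal I(\rho\bar\chi,-\nu,\tilde{\mathcal N}), \tag{4.3}
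$$

where $\mathcal N$ and $\tilde{\mathcal N}$ consist of all rank vectors with $|N|=2n$ and $|\tilde N|=2m$. Expand both sides by Lemma 3.4, again with $d_0=m+n+2$ and $d_1=m+1$.

Put $r'=\lfloor r/2\rfloor$ and $H=1+\rho^2+[0,r']+[0,-r']$. For an admissible $k$ and $N\in\mathcal N$, define

$$
\tilde N_y=\chi'_y-H_y-N_y .
$$

Then $|\tilde N|=2m$, and $\tilde N_y=\tilde N_{-y}$ by the calculation (3.12). Furthermore $\tilde N_0\equiv\chi_0+\nu_1\equiv0\pmod2$, because

$$
\nu_1=\sum_{j:\,a_j\ne0}\Big(\frac{2a_j}r-1\Big)\equiv|\chi|-\chi_0\equiv\chi_0\pmod 2 .
$$

If $r$ is even, it follows that $\tilde N_{r/2}$ is even too. So $\tilde N$ is a rank vector, and $N\mapsto\tilde N$ is a bijection from $\mathcal N$ to $\tilde{\mathcal N}$. We check that the last two factors in (3.10) equal $1$.

The character $K=R-H$ is null, and the balancing condition gives $\det R=\rho^2=\det H$. Since $|R|=4$, for each monomial $w$ the character $(1+\rho^2)w^2-wR$ has coefficient sum $-2$ and determinant $1$. Hence the factor $\ell$ equals $1$.

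Next, $\Lambda^2H$ is invariant under $E\mapsto\rho^2\bar E$, so $\phi[\Lambda^2H]=0$ by (2.3). Also $\phi[K^2]=0$ by (2.5). Write $K=\sum_in_i([z_i,y_i]-[0,y_i])$, where $\sum n_iz_i=0$ because $\det K=1$. Then

$$
\phi[\Lambda^2R]=\phi[HK]-\tfrac12\phi[K^{(2)}]=-\sum_in_iz_i\big(2g(y_i)+g(r'+y_i)+g(r'-y_i)-g(2y_i)\big).
$$

The bracket is even in $y_i$, and by (2.1) it equals $2g(r')$ for $0\le y_i\le r'$. It is therefore constant, and $\phi[\Lambda^2R]=0$.

By Lemma 3.5, the expansions of the two sides of (4.3) agree term by term. ∎

## 5 Application to supersymmetric gauge theories

As explained in [13], Theorems 3.1 and 4.1 equate the lens indices of Seiberg dual theories with special unitary and symplectic gauge groups. Theorem 3.1 also gives the star-star relation of [22], and Theorem 4.1 is the starting point for the orthogonal dualities of [14].

The proof gives a refinement of these equalities. For $r=1$, the series (3.9) is an expansion of the kind that Murthy [16] calls a giant graviton expansion. When $\nu=0$, its term $k=0$ is the index at infinite rank, and (3.10) for this term is the comparison made in [10]. Lemma 3.5 shows that every finite-rank correction satisfies the duality separately. For $r>1$ the same holds, with the holonomy sectors matched by the map $N\mapsto\tilde N$, which depends on $k$.
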